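\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}

\newcommand{\proof}{\noindent{\bf Proof.}\hspace{2mm}}
\newcommand{\fin}{\hfill$\Box$\par\medskip}
\newcommand{\ma}{{\mathcal A}}
\newcommand{\mb}{{\mathcal B}}
\newcommand{\mf}{{\mathcal F}}
\newcommand{\ms}{{\mathcal S}}
\newcommand{\game}{{\mathcal G}_{\omega_1}}
\newcommand{\EFG}{\game(\ma,\mb)}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oQ}{{\mathbb Q}}
\newcommand{\rI}{{\mathsf I}}
\newcommand{\rO}{{\mathsf O}}
\newcommand{\rK}{{\mathsf K}}
\newcommand{\se}{\subseteq}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\len}{\operatorname{len}}

\title{Short proofs for the Ehrenfeucht-Fra\"\i ss\'e game
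of length~$\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $\EFG$ for the Ehrenfeucht-Fra\"\i ss\'e game with $\omega_1$
rounds on the structures $\ma$ and $\mb$. We give direct proofs of the
three theorems of Mekler, Shelah and V\"a\"an\"anen on its determinacy,
in the following form:
\begin{atheorem}
If $\Box(\omega_2)$ holds, in particular if $V=L$, then $\EFG$ is
non-determined for some trees $\ma$, $\mb$ of cardinality $\aleph_2$.
\end{atheorem}
\begin{atheorem}
If there is a measurable cardinal, then in a forcing extension $\EFG$ is
determined whenever $\ma$ and $\mb$ have at most $\aleph_2$ elements.
\end{atheorem}
\begin{atheorem}
In every cardinality $\kappa\ge\aleph_3$ there are trees $\ma$, $\mb$
for which $\EFG$ is non-determined.
\end{atheorem}
Theorems A and C come from one explicit definition of a pair of trees,
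and Theorem C uses no square sequence. Theorem B uses neither an
iteration nor a precipitous ideal.
\end{abstract}

\section{Introduction.}

Let $\ma$ and $\mb$ be structures for one relational vocabulary. Their
universes $A$ and $B$ are treated as disjoint. In each of the $\omega_1$
rounds of $\EFG$, player $\forall$ picks an element of either structure
and player $\exists$ answers with an element of the other. The play is
won by $\exists$ if the pairs so matched form a partial isomorphism, and
by $\forall$ if they do not. A player {\em wins} the game if that player
has a winning strategy, and the game is {\em determined} if one of the
players wins it.

Answering a question of Hyttinen, Mekler, Shelah and V\"a\"an\"anen
\cite{MSV} showed in ZFC that the game is non-determined for some
structures of cardinality $\aleph_3$ with one binary relation. Their
proof starts from a partial square sequence on $\omega_3$. Along it they
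build, by transfinite recursion, a labelled graph carrying a free system
of partial automorphisms. This gives structures with $\aleph_3$
relations, which are then coded by one. In cardinality $\aleph_2$ they
obtain non-determinacy from $\Box_{\omega_1}$, using almost free groups.
They obtain determinacy from a strong form of precipitousness of the
non-stationary ideal, whose consistency is quoted from \cite{JMMP}.

The closest later work is that of Hyttinen, Shelah and V\"a\"an\"anen
\cite{HSV}. Under assumptions on the continuum, and again with the
partial square of \cite{MSV}, they find examples of cardinality
$\aleph_3$ among the models of unclassifiable theories. They reduce the
hypothesis of Theorem B to a weakly compact cardinal, by a Levy collapse
followed by Magidor's iteration \cite{Mag}. Assuming CH, they also show
that a weakly compact cardinal is necessary, and they leave open whether
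CH can be omitted.

Our non-determined games are played on two trees of step functions. One
consists of the sums of an even number of given functions, the other of
the sums of an odd number. Adding one more function is a partial
isomorphism between them, so no recursion and no coding are needed. We
also do not try to single out the non-determined pair in advance. We
define a small family of pairs and show that $\exists$ wins none of the
games, while $\forall$ cannot win all of them
(Proposition~\ref{trees}). For Theorem C it then suffices to know that
two filtrations of a set agree on a cub set (Theorem~\ref{aleph3}). The
same proposition gives Theorem A (Theorem~\ref{aleph2}) and removes CH
from the result of \cite{HSV} (Corollary~\ref{wc}). For Theorem B we
force once, with countable sets of pairwise consistent requirements
(Theorem~\ref{determined}). The refinements in \cite{MSV} in which one
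of the structures is a free abelian group are not treated here.

Several ingredients are borrowed. From \cite{MSV} come the plan of
defeating $\exists$ at a point of a stationary set and $\forall$ by
coherent partial isomorphisms, the use of $\aleph_2$ disjoint stationary
sets, and Lemma~\ref{enumerate}. Comparing filtrations is the first step
of Shelah's construction of partial squares \cite[\S4]{Sh91}. Parity and
translations in Boolean groups are a familiar source of partial
isomorphisms; see for instance \cite{CFI,Sh06}. The splitting in
Theorem~\ref{aleph2} is a form of the standard argument that square
contradicts simultaneous reflection (cf.\ \cite{Vel}). Our forcing is a
countable version of Baumgartner's forcing for adding a cub set
\cite{Bau}, written with requirements as in Mitchell \cite{Mit}. Side
conditions that put one ordinal into many cub sets at once appear in
\cite{Mit} and in Asper\'o \cite{Asp}. The strategy of $\exists$ in the
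extension follows those of \cite{MSV,HSV}. The proofs of Theorems A--C
quote only textbook set theory \cite{Jech}, together with Jensen's
theorem that $\Box_{\omega_1}$ holds in $L$.

We write $S^m_n$ for the set of ordinals below $\omega_m$ of cofinality
$\omega_n$, and ``cub'' for ``closed and unbounded''. A {\em tree} is a
partial order in which the predecessors of each element are
well-ordered; it is a structure with one binary relation. A set $x$ of
ordinals {\em avoids} a set $S$ of limit ordinals if $x\cap\delta$ is
bounded in $\delta$ for every $\delta\in S$.

\section{A non-determined $\EFG$ with $\ma$ and $\mb$ trees.}

This section contains the construction behind Theorems A and C.

\begin{proposition}\label{trees}
Let $\lambda=\omega_m$, where $2\le m<\omega$. Let $\mf$ be a family of
non-empty bounded subsets of $\lambda$ without a last element, and $\ms$
a family of fewer than $\lambda$ stationary subsets of $S^m_0$. Assume:
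\begin{description}
\item[(F1)] For each $\beta<\lambda$, fewer than $\lambda$ members of
$\mf$ have supremum $\beta$.
\item[(F2)] Each $\delta\in S^m_1$ is the supremum of some $x\in\mf$
such that $x\cap\beta\in\mf$ for arbitrarily large $\beta<\delta$.
\item[(F3)] Each member of $\mf$ avoids some member of $\ms$.
\end{description}
Then for every cardinal $\kappa\ge\lambda$ there are trees $\ma$ and
$\mb$ of cardinality $\kappa$ such that $\EFG$ is non-determined.
\end{proposition}

\proof
The finite subsets of $\kappa$ form a group $H$ under symmetric
difference, which we write as $+$. A {\em node} is a function
$t:\alpha\to H$ with $0<\alpha<\lambda$, and $\len(t)=\alpha$ is its
{\em length}. Nodes are added pointwise on the intersection of their
domains. Let $0_\alpha$ be the node of length $\alpha$ with constant
value $\emptyset$. For $x\in\mf$ let $f_x$ be the node
\[
f_x(\alpha)=\{\min(x\setminus\alpha)\}\qquad(\alpha<\sup x).
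\]

For $S\in\ms$ let $\mf_S$ be the set of those $x\in\mf$ that avoid $S$.
Consider the nodes
\begin{equation}\label{sum}
0_\alpha+f_{x_1}+\dots+f_{x_k}\qquad
(0<\alpha<\lambda,\ \ 0\le k<\omega,\ \ x_1,\dots,x_k\in\mf_S).
\end{equation}
Put those with $k$ even into $A_S$ and those with $k$ odd into $B_S$. To
adjust the cardinality, also put every node $t$ of length $1$ into $A_S$
if $|t(0)|$ is even, and into $B_S$ if it is odd. The two sets are
disjoint, by the parity of $|t(0)|$, and are closed under non-empty
initial segments. They have cardinality $\kappa$, since
$|\mf|\le\lambda$. Ordered by proper extension they form trees $\ma_S$
and $\mb_S$.

For $x\in\mf_S$ define
\[
h_x(t)=t+f_x\qquad(t\in A_S\cup B_S,\ \len(t)<\sup x).
\]
This map is its own inverse, preserves length and extension, and
interchanges the two trees. So $\exists$ wins any play in which every
move is answered by $h_x$. If $y\in\mf$ is an initial segment of $x$,
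then $y\in\mf_S$ and $f_y\se f_x$, whence $h_y\se h_x$.

\begin{claim}
There is no $S\in\ms$ for which $\exists$ wins $\game(\ma_S,\mb_S)$.
\end{claim}

Let $\sigma$ be a winning strategy of $\exists$. First note that
$\sigma$ matches only nodes of equal length. For suppose $s$ and $t$ are
matched and $\len(s)<\len(t)$. If $\forall$ now plays $t\rest\len(s)$,
the answer must be a proper initial segment of $s$. This is another
matched pair of unequal lengths, and the smaller length has decreased.
Repeating this gives an infinite descending sequence of ordinals.

For $0<\alpha_0<\dots<\alpha_n<\lambda$, let $t$ be the last answer of
$\sigma$ when $\forall$ opens with
$0_{\alpha_0+1},\dots,0_{\alpha_n+1}$, and put
$g(\alpha_0,\dots,\alpha_n)=t(\alpha_n)$. This is a finite subset of
$\lambda$. As $S$ is stationary, there is $\delta\in S$ such that
$g(\alpha_0,\dots,\alpha_n)\se\delta$ whenever $\alpha_n<\delta$.

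Choose $0<\alpha_0<\alpha_1<\cdots$ with supremum $\delta$. Let
$\forall$ play the nodes $0_{\alpha_n+1}$, $n<\omega$, and then
$0_\delta$. The answer $t\in B_S$ to $0_\delta$ has length $\delta$ and
extends all earlier answers, so $t(\alpha_n)\se\delta$ for every $n$. On
the other hand, $t$ has the form (\ref{sum}) with $k$ odd. Since
$x_1,\dots,x_k$ avoid $S$, some $\alpha_n$ lies above all the sets
$x_l\cap\delta$. Then $t(\alpha_n)$ is the sum of an odd number of
singletons $\{\gamma\}$ with $\gamma\ge\delta$. Hence it is non-empty
and disjoint from $\delta$, a contradiction.

\begin{claim}
There is $S\in\ms$ for which $\forall$ does not win
$\game(\ma_S,\mb_S)$.
\end{claim}

Suppose $\forall$ has a winning strategy $\tau_S$ for every $S\in\ms$.
Given $x\in\mf_S$, let $\exists$ answer $\tau_S$ by $h_x$ for as long as
possible. Since $\tau_S$ is winning, it eventually produces a node of
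length $\ge\sup x$. Let $e(S,x)<\lambda$ be the length of the first such
node. By (F1) and $|\ms|<\lambda$ there is $\delta\in S^m_1$ such that
\[
e(S,y)<\delta\quad\mbox{whenever $S\in\ms$, $y\in\mf_S$ and
$\sup y<\delta$.}
\]
Take $x$ for this $\delta$ by (F2), and $S$ with $x\in\mf_S$ by (F3). In
the play of $\tau_S$ against $h_x$, only countably many nodes precede
the first node of length $\ge\delta$. Their lengths are therefore
bounded in $\delta$, and $x$ has an initial segment $y\in\mf$ such that
$\sup y<\delta$ and all these lengths are below $\sup y$. As
$h_y\se h_x$, the play of $\tau_S$ against $h_y$ is the same play, and
it stops at the same node. Thus $\delta\le e(S,x)=e(S,y)<\delta$, which
is absurd.

For $S$ as in Claim 2, neither player wins $\game(\ma_S,\mb_S)$. \fin

\section{The trees can have any cardinality $\ge\aleph_3$.}

On $\omega_3$ the hypotheses of Proposition~\ref{trees} hold in ZFC.

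\begin{theorem}\label{aleph3}
For every cardinal $\kappa\ge\aleph_3$ there are trees $\ma$ and $\mb$
of cardinality $\kappa$ such that $\EFG$ is non-determined.
\end{theorem}

\proof
For each $\beta\in S^3_0\cup S^3_1$ choose a cofinal set
$c_\beta\se\beta$ of cardinality $\le\aleph_1$ and a surjection
$u_\beta:\omega_2\to\beta$. Let $\mf$ consist of all the sets
\[
x^\beta_\xi=c_\beta\cup u_\beta[\xi]\qquad(\xi<\omega_2).
\]
Let $\ms$ consist of $\aleph_2$ pairwise disjoint stationary subsets of
$S^3_0$. Condition (F1) is clear. A set of at most $\aleph_1$ ordinals
has at most $\aleph_1$ limit points, and (F3) follows.

For (F2) let $\delta\in S^3_1$. If $\beta\in S^3_0\cap\delta$, then
$\langle x^\delta_\xi\cap\beta:\xi<\omega_2\rangle$ and
$\langle x^\beta_\xi:\xi<\omega_2\rangle$ are continuous increasing
chains of sets of cardinality $\le\aleph_1$, both with union $\beta$.
Each term of either chain is contained in a term of the other, so
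$x^\delta_\xi\cap\beta=x^\beta_\xi$ for a cub set of $\xi<\omega_2$.
Intersect these cub sets for $\aleph_1$ ordinals $\beta$ cofinal in
$\delta$. For any $\xi$ in the intersection, $x^\delta_\xi$ is as
required. \fin

\section{The trees can have cardinality $\aleph_2$ if $\Box(\omega_2)$
holds.}

The principle $\Box(\omega_2)$ asserts that there are sets $C_\beta$,
for limit $\beta<\omega_2$, such that
\begin{enumerate}
\item $C_\beta$ is cub in $\beta$;
\item $C_\delta=C_\beta\cap\delta$ for every limit point $\delta$ of
$C_\beta$;
\item no cub $D\se\omega_2$ satisfies $C_\delta=D\cap\delta$ at all of
its limit points $\delta<\omega_2$.
\end{enumerate}
A $\Box_{\omega_1}$-sequence satisfies 1 and 2 and has all order types
$\le\omega_1$, which implies 3. So $\Box(\omega_2)$ holds if $V=L$
\cite{Jen}.

\begin{theorem}\label{aleph2}
Assume $\Box(\omega_2)$. Then there are trees $\ma$ and $\mb$ of
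cardinality $\aleph_2$ such that $\EFG$ is non-determined.
\end{theorem}

\proof
The family $\mf$ of all $C_\beta$ satisfies (F1) and (F2). For
$\gamma<\omega_2$ let
\[
S^+_\gamma=\{\delta\in S^2_0:\gamma<\delta,\ \gamma\in C_\delta\},\qquad
S^-_\gamma=\{\delta\in S^2_0:\gamma<\delta,\ \gamma\notin C_\delta\}.
\]
By 2, the set $C_\beta$ avoids $S^-_\gamma$ if $\gamma\in C_\beta$, and
avoids $S^+_\gamma$ otherwise. So we can apply Proposition~\ref{trees}
with $\ms=\{S^+_\gamma,S^-_\gamma\}$, once we find a $\gamma$ for which
both sets are stationary.

Suppose there is none, and let
$D=\{\gamma:S^+_\gamma\mbox{ is stationary}\}$. For each $\gamma$, the
equivalence $\gamma\in C_\delta\iff\gamma\in D$ holds for all
$\delta\in S^2_0$ in some cub set. Taking the diagonal intersection, we
get $C_\delta=D\cap\delta$ for unboundedly many $\delta$. By 1 and 2,
$D$ is then a cub set of the kind excluded by 3. \fin

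\begin{corollary}\label{wc}
If $\EFG$ is determined for all $\ma$ and $\mb$ of cardinality
$\aleph_2$, then $\omega_2$ is weakly compact in $L$.
\end{corollary}

\proof
If $\omega_2$ is not weakly compact in $L$, then $\Box(\omega_2)$ holds
\cite[\S1]{Tod}. \fin

\section{$\EFG$ can be made determined in cardinality $\le\aleph_2$ by a
single forcing.}

If the universe of $\ma$ is a set of ordinals, $\ma_\alpha$ denotes the
substructure on $A\cap\alpha$. We begin with an observation from
\cite{MSV}.

\begin{lemma}\label{enumerate}
Suppose $A,B\se\omega_2$ and $\forall$ does not win $\EFG$. Then every
cub $C\se\omega_2$ contains some $\alpha\in S^2_1$ with
$\ma_\alpha\cong\mb_\alpha$.
\end{lemma}

\proof
In round $i$ let $\forall$ pick $\gamma_i\in C$ above all earlier moves
and all earlier $\gamma_{i'}$. By bookkeeping he arranges to play,
sooner or later, all elements of each $A\cap\gamma_i$ and
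$B\cap\gamma_i$. Some play by this strategy is won by $\exists$, and it
gives an isomorphism $\ma_\alpha\cong\mb_\alpha$ for
$\alpha=\sup_{i<\omega_1}\gamma_i$. \fin

From now on $U$ is a normal measure on $\kappa$, and $j:V\to M$ is its
ultrapower embedding. Thus $M$ is closed under $\kappa$-sequences, and a
set $Y\se\kappa$ is in $U$ if and only if $\kappa\in j(Y)$. We shall
make $\kappa$ into $\omega_2$ and at the same time add, for each
$Y\in U$, a cub set $C_Y$ whose points of uncountable cofinality lie in
$Y$.

A {\em requirement} is a symbol of one of the following kinds, where all
ordinals are below $\kappa$:
\begin{description}
\item[(R1)] $\rI(\alpha,c)$, where $c\se U$, $|c|\le|\alpha|$, and
$\alpha\in Y$ for all $Y\in c$. It puts $\alpha$ into $C_Y$ for all
$Y\in c$.
\item[(R2)] $\rO(Y,\beta,\gamma)$, where $Y\in U$ and $\beta<\gamma$. It
keeps the interval $(\beta,\gamma]$ out of $C_Y$.
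\item[(R3)] $\rK(\gamma,i,\beta)$, where $i<\omega_1$ and
$\beta<\gamma$. It says that the map collapsing $\gamma$ sends $i$ to
$\beta$.
\end{description}
We say that $\rI(\alpha,c)$ {\em clashes} with $\rO(Y,\beta,\gamma)$ if
$Y\in c$ and $\beta<\alpha\le\gamma$, and that $\rK(\gamma,i,\beta)$
clashes with $\rK(\gamma,i,\beta')$ if $\beta\ne\beta'$. Let $\oP$
consist of the countable sets of requirements without a clash, larger
sets being stronger.

The union of a countable chain of conditions is a condition, so $\oP$
adds no countable sequences of elements of $V$. Two conditions are
compatible if and only if their union is a condition. Hence a condition
belongs to a generic filter $G$ if and only if none of its members
clashes with a member of $\bigcup G$. In $V[G]$ let
\[
C_Y=\kappa\setminus\bigcup\Big\{(\beta,\gamma]:
\rO(Y,\beta,\gamma)\in{\textstyle\bigcup}G\Big\}\qquad(Y\in U).
\]

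\begin{lemma}\label{cub}
$C_Y$ is cub in $\kappa$, and its elements of uncountable cofinality
belong to $Y$.
\end{lemma}

\proof
The complement of $C_Y$ is open. To any condition we may add
$\rI(\alpha,\{Y\})$ for all large enough $\alpha\in Y$, so $C_Y$ is
unbounded. Suppose $\alpha\notin Y$ has uncountable cofinality. Given
$p$, choose $\beta<\alpha$ above every $\alpha'<\alpha$ that occurs in
some $\rI(\alpha',c)\in p$. Then $p\cup\{\rO(Y,\beta,\alpha)\}$ is a
condition, and it forces $\alpha\notin C_Y$. \fin

For $a\se U$ let $\oP_a$ be the set of conditions that mention only sets
$Y\in a$. For $p\in\oP$ we obtain $p\rest a\in\oP_a$ by replacing each
$\rI(\alpha,c)$ with $\rI(\alpha,c\cap a)$ and deleting each
$\rO(Y,\beta,\gamma)$ with $Y\notin a$. The definition of a clash gives:
\begin{description}
\item[$(*)$] If every $Y$ mentioned by both $p$ and $r$ is in $a$, and
$p\rest a$ is compatible with $r\rest a$, then $p$ is compatible with
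$r$.
\end{description}

\begin{lemma}\label{cc}
$\oP$ has the $\kappa^+$-chain condition. Hence any $\kappa$ antichains
are contained in a single $\oP_a$ with $|a|\le\kappa$.
\end{lemma}

\proof
A condition mentions fewer than $\kappa$ members of $U$, and
$\kappa^{<\kappa}=\kappa$. So among any $\kappa^+$ conditions there are
$\kappa^+$ for which the families of sets mentioned form a
$\Delta$-system, with root $b$ say. As $|\oP_b|\le\kappa$, two of them
have the same restriction to $b$. They are compatible by $(*)$. \fin

Let $a\se U$ and $|a|\le\kappa$. Then $j[a]$ is in $M$ and has
cardinality $\le\kappa$ there, so $\rI(\kappa,j[a])$ is a requirement
for $j(\oP)$. Let $\oQ_a$ be the set of conditions of $j(\oP)$ that
contain it. Forcing with $j(\oP)$ is always understood to be over $M$.
For $r\in\oP$, the condition $j(r)$ results from replacing each $Y$ by
$j(Y)$ and each $c$ by $j[c]$. Its ordinals are below $\kappa$, so
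$j(r)\cup\{\rI(\kappa,j[a])\}\in\oQ_a$.

The {\em trace} $q^-$ of $q\in\oQ_a$ consists of
\[
\begin{array}{ll}
\rI(\alpha,\{Y\in a:j(Y)\in c\})
 &\mbox{for }\rI(\alpha,c)\in q,\ \alpha<\kappa,\\[1mm]
\rO(Y,\beta,\gamma)
 &\mbox{for }\rO(j(Y),\beta,\gamma)\in q,\ Y\in a,\ \gamma<\kappa,\\[1mm]
\rK(\gamma,i,\beta)
 &\mbox{for }\rK(\gamma,i,\beta)\in q,\ \gamma<\kappa.
\end{array}
\]
These are requirements, because $j(Y)\cap\kappa=Y$. A clash among them
would come from a clash in $q$, so $q^-\in\oP_a$. If $r\in\oP_a$ and
$j(r)\se q$, then $r\se q^-$.

\begin{lemma}\label{trace}
If $q\in\oQ_a$, and $r\in\oP_a$ is compatible with $q^-$, then $j(r)$ is
compatible with $q$.
\end{lemma}

\proof
Suppose some $\rho\in q$ clashes with a member of $j(r)$. If $\rho$ is
of kind (R1) or (R3), its ordinals are below $\kappa$, since those of
$j(r)$ are. Otherwise $\rho=\rO(j(Y),\beta,\gamma)$ with $Y\in a$ and
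$\beta<\kappa$. Then $\gamma<\kappa$ as well, because $\rho$ does not
clash with $\rI(\kappa,j[a])$. In each case $\rho$ contributes a
requirement to $q^-$, and this clashes with the corresponding member of
$r$. \fin

\begin{lemma}\label{omega2}
$\oP$ forces $\kappa=\omega_2$.
\end{lemma}

\proof
The cardinal $\omega_1$ is preserved, and by density the requirements
(R3) map it onto every non-zero $\gamma<\kappa$. It remains to rule out
that some $p$ forces $\dot f:\omega_1\to\kappa$ to be cofinal. For
$i<\omega_1$ let $D_i$ be a maximal antichain below $p$ of conditions
deciding $\dot f(i)$. Choose $a$ with $|a|\le\kappa$ such that $\oP_a$
contains $p$ and all the $D_i$. Since $j(p)$ forces $j(\dot f)$ to be
cofinal in $j(\kappa)$, there are $i<\omega_1$ and $q\in\oQ_a$ extending
$j(p)$ such that $q$ forces $j(\dot f)(i)\ge\kappa$. As $p\se q^-$, some
$r\in D_i$ is compatible with $q^-$. But $j(r)$ forces
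$j(\dot f)(i)<\kappa$, contrary to Lemma~\ref{trace}. \fin

\begin{theorem}\label{determined}
$\oP$ forces that $\EFG$ is determined for all $\ma$ and $\mb$ of
cardinality $\le\aleph_2$.
\end{theorem}

\proof
Suppose $p$ forces that $\dot\ma$ and $\dot\mb$ are structures whose
universes are the ordinals $\mu,\nu\le\kappa$, and that $\forall$ does
not win the game on them. It is enough to find an extension of $p$
forcing that $\exists$ wins.

Let $\dot W$ name the set of finite partial isomorphisms from $\dot\ma$
to $\dot\mb$. For each finite $s\se\mu\times\nu$ let $D_s$ be a maximal
antichain of conditions deciding whether $s\in\dot W$. By
Lemma~\ref{cc} there is $a=\{Y_\xi:\xi<\kappa\}\se U$ such that $\oP_a$
contains $p$ and all the $D_s$. Put $a_\alpha=\{Y_\xi:\xi<\alpha\}$.

\begin{claim}
Some $q_0\in\oQ_a$ extending $j(p)$ forces
$j(\dot\ma)_\kappa\cong j(\dot\mb)_\kappa$.
\end{claim}

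Let $Z$ be the set of $\alpha<\kappa$ such that no condition containing
$p\cup\{\rI(\alpha,a_\alpha)\}$ forces
$\dot\ma_\alpha\cong\dot\mb_\alpha$. The $\kappa$th term of
$j(\langle a_\alpha:\alpha<\kappa\rangle)$ is $j[a]$, so the claim says
that $\kappa\notin j(Z)$. Suppose instead that $Z\in U$, and let $G$ be
generic with $p\in G$. By Lemmas \ref{enumerate}, \ref{cub} and
\ref{omega2}, in $V[G]$ there is $\alpha$ of cofinality $\omega_1$ such
that
\[
\ma_\alpha\cong\mb_\alpha,\qquad\alpha\in C_Z,\qquad
\alpha\in C_{Y_\xi}\mbox{ for all }\xi<\alpha.
\]
By Lemma~\ref{cub}, $\alpha$ lies in $Z$ and in every member of
$a_\alpha$. So $\rI(\alpha,a_\alpha)$ is a requirement. By the
definition of the sets $C_{Y_\xi}$ it clashes with nothing in
$\bigcup G$, and hence belongs to $\bigcup G$. Thus some condition in
$G$ contains $p\cup\{\rI(\alpha,a_\alpha)\}$ and forces
$\dot\ma_\alpha\cong\dot\mb_\alpha$. This contradicts $\alpha\in Z$, and
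the claim is proved.
\medskip

Fix a name $\dot h\in M$ which $q_0$ forces to be such an isomorphism,
that is, a bijection $\mu\to\nu$ all of whose finite subsets are in
$j(\dot W)$. We show that $q_0^-$, which extends $p$, forces that
$\exists$ wins. Let $G$ be generic with $q_0^-\in G$. Call $q\in\oQ_a$
{\em good} if $q_0\se q$ and $q^-\in G$. A countable chain of good
conditions in $V[G]$ lies in $V$, hence in $M$. Its union is good, since
the trace of the union is the union of the traces.

\begin{claim}
If $q$ is good and $\eta<\mu$, then some good $q'\supseteq q$ decides
$\dot h(\eta)$. The same holds for $\dot h^{-1}(\eta)$ when $\eta<\nu$.
\end{claim}

We argue by density below $q^-$, in $V$. Let $r\in\oP$ extend $q^-$.
Then $r\rest a$ also extends $q^-$, so $q\cup j(r\rest a)$ is a
condition by Lemma~\ref{trace}. Extend it to some $q'$ deciding the
value in question. Now $r\rest a\se(q')^-$, so $r\cup(q')^-$ is a
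condition by $(*)$. By genericity $(q')^-\in G$ for one such $q'$, as
claimed.
\medskip

During the game $\exists$ builds an increasing chain of good conditions,
starting with $q_0$. In each round she takes the union of the chain so
far and extends it to a good condition that decides $\dot h$, or
$\dot h^{-1}$, at the move of $\forall$. She answers with the value
decided.

Let $s$ be a finite set of pairs matched in such a play. Some good $q$
forces $s\se\dot h$, and hence $s\in j(\dot W)$. The condition
$r\in G\cap D_s$ is compatible with $q^-$, so $j(r)$ is compatible with
$q$ by Lemma~\ref{trace}. Since $j(s)=s$, it follows that $r$ does not
force $s\notin\dot W$. So $s$ is a partial isomorphism from $\ma$ to
$\mb$. As $s$ was arbitrary, $\exists$ has won the play. \fin

\end{document}
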